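\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\newcommand{\Di}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem*{ThA}{Theorem A}
\theoremstyle{remark}
\newtheorem{R}[Th]{Remark}
\newtheorem*{Notation}{Notation}

\begin{document}

\title[Dense Stable Rank via the Maximum Principle]{Dense Stable Rank of
$\mathbf{H^\infty(\Di\times\N)}$ via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short direct proof of Brudnyi's theorem that the algebra
$H^\infty(\Di\times\N)$ has dense stable rank one, and of the equivalent
Runge-type theorem for invertible $H^\infty$ functions with uniform bounds.
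The theorems of Treil and Su\'arez on $H^\infty(\Di)$ are not used; they follow
from the result. The Carleson contour construction behind those theorems is
replaced by one linear Dirichlet problem.
\end{abstract}

\maketitle

\section{Formulation of Main Results}

\noindent{\bf 1.1.} For a complex manifold $U$ we write $H^\infty(U)$ for the
algebra of bounded holomorphic functions on $U$ with the supremum norm, and we
abbreviate $H^\infty:=H^\infty(\Di)$, where $\Di$ is the open unit disk. This
paper concerns $H^\infty(\Di\times\N)$, the algebra of bounded sequences in
$H^\infty$.

All Banach algebras below are complex, commutative and unital, and all morphisms
are continuous and unital. Let $U_n(A)$ be the set of $n$-tuples that generate
$A$ as an ideal; thus $U_1(A)$ is the group $A^{-1}$ of invertible elements. The
{\em stable rank} ${\rm sr}(A)$ of Bass \cite{B} equals one if for every
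$(f,g)\in U_2(A)$ the set $f+gA$ meets $A^{-1}$. The {\em dense stable rank}
${\rm dsr}(A)$ of Corach and Su\'arez \cite{CS} is the least $n\ge1$ such that
each morphism $A\to B$ with dense image maps $U_n(A)$ onto a dense subset of
$U_n(B)$.

Treil \cite{T} proved that ${\rm sr}(H^\infty)=1$, with uniform estimates.
Building on his argument, Su\'arez \cite[Cor.\,4.6]{S} obtained
${\rm dsr}(H^\infty)=1$. From this, Brudnyi deduced the following two theorems
\cite[Thms.\,1.1, 1.2]{Br}, for which we give a new proof.

\begin{Th}\label{main}
${\rm dsr}(H^\infty(\Di\times\N))=1$.
\end{Th}

\begin{Notation}
Given $f_1,\dots,f_n\in H^\infty$ of norm at most $c$, we put
\[
\Pi_\nu:=\{z\in\Di\,:\,|f_j(z)|<\nu,\ 1\le j\le n\}.
\]
The symbol $C(\,\cdot\,)$ denotes a constant determined by the listed
parameters, and $\|\cdot\|$ denotes the supremum norm of a function on its
domain.
\end{Notation}

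\begin{Th}\label{runge}
Let $g$ be an invertible element of $H^\infty(\Pi_1)$ with
$\|g^{\pm1}\|\le M$, and let $0<\delta<1$, $\varepsilon>0$. Then there is
$h\in(H^\infty)^{-1}$ such that
\[
\|h^{\pm1}\|\le C(M,c,n,\delta,\varepsilon)\qquad\text{and}\qquad
|h-g|\le\varepsilon\quad\text{on }\Pi_\delta .
\]
\end{Th}

In \cite{Br} these results are then combined with Oka theory to approximate
maps into certain complex manifolds. We do not reprove those applications.

\medskip
\noindent{\bf 1.2.} Both theorems will be derived from the following statement.

\begin{Prop}\label{key}
Let $M\ge1$, let $g,u\in H^\infty$ have norms at most $M$, and set
\[
E:=\{z\in\Di\,:\,|1-g(z)u(z)|<1/4\}.
\]
Then there are $h\in(H^\infty)^{-1}$ and $\ell\in H^\infty(E)$ such that
\[
g=he^{\ell}\quad\text{on }E,\qquad \|h^{\pm1}\|\le C(M),\qquad
\|\ell\|\le C(M).
\]
\end{Prop}

The plan of dividing $g$ by an invertible function so that the quotient has a
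bounded logarithm is Treil's, as is the use of a $\db$-equation to make a smooth
corrector holomorphic. Proposition \ref{key} is a version of the central step
of \cite{T}. There the corrector is built for finite Blaschke products from
generations of stopping-time regions and Carleson contours; see also the account
in \cite{W}. The proof in \cite{Br} rests on this construction through
Su\'arez's theorem. It then gains uniformity by placing countably many disks in
the universal covering of a doubly connected domain and working on the maximal
ideal space of $H^\infty$.

What is new here is the construction of the corrector. On $E$ the argument of
$gu$ is bounded. Hence $\nabla\arg g$ has two natural extensions from $E$ to the
disk: a field $X$ made from $g$, with $\curl X\ge0$, and a field $Y$ made from
$1/u$, with $\curl Y\le0$. We look for a gradient of the form
\[
\nabla\theta=(1-p)X+pY+k\nabla^\perp p,
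\]
where the weight $k>0$ is small on $E$. This is a linear elliptic equation for
$p$. The signs of the two curls give $0\le p\le1$ by the maximum principle, and
all the estimates follow from this bound by differentiation. I am not aware of
an earlier use of this device for the stable rank.

Apart from elementary facts about Hardy spaces and Banach algebras, the only
result used without proof is the classical Theorem A below.

\section{Auxiliary Results}

\noindent{\bf 2.1.} We write $z=x+iy$, $\partial=\partial/\partial z$ and
$\db=\partial/\partial\bar z$, so that $\Delta=4\partial\db$. If $\chi$ is
smooth and $f$ is holomorphic, then
\begin{equation}\label{chain}
|\nabla(\chi\circ f)|=(|\nabla\chi|\circ f)\,|f'|,\qquad
\Delta(\chi\circ f)=((\Delta\chi)\circ f)\,|f'|^2 .
\end{equation}

\begin{ThA}[{\cite[Thms.\,3.3, 6.14, 6.19]{GT}}]
Let $D$ be an open disk and let $L=k\Delta+V\cdot\nabla-m$ have real
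coefficients in $C^\infty(\bar D)$, with $k>0$ and $m\ge0$ on $\bar D$.
\begin{itemize}
\item[(1)] For every real $F\in C^\infty(\bar D)$ there is a real
$p\in C^\infty(\bar D)$ with $Lp=F$ in $D$ and $p=0$ on $\partial D$.
\item[(2)] If $w\in C^2(\bar D)$, $Lw\le0$ in $D$ and $w\ge0$ on $\partial D$,
then $w\ge0$ in $D$.
\end{itemize}
\end{ThA}

\noindent{\bf 2.2.} The next lemma is a form of Wolff's theorem
\cite[Ch.\,VIII, Thm.\,1.2]{Ga}. We recall the usual proof, with Uchiyama's
weight $e^W$ (cf. \cite[App.\,3]{N}).

\begin{Lm}\label{wolff}
Let $D$ be an open disk, let $K\ge1$, and let $b,W\in C^\infty(D)$ satisfy
\[
0\le W\le K,\qquad |b|^2+|\partial b|\le\Delta W .
\]
Then $\db v=b$ for some $v\in C^\infty(D)$ with $|v|\le22K$.
\end{Lm}

\begin{proof}
Dividing $b$ and $W$ by $K$, we may take $K=1$. Two solutions differ by a
holomorphic function, so by Montel's theorem it suffices to treat smaller
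concentric disks. After rescaling, $D=\Di$ and $b,W$ are smooth near $\bar\Di$.

Let $d\mu=\frac1{2\pi}\log\frac1{|z|}\,dx\,dy$ and let $ds$ be normalized arc
length on $\partial\Di$. Green's formula reads
$\int\Delta F\,d\mu=\int F\,ds-F(0)$. For $\phi$ holomorphic near $\bar\Di$,
\[
\Delta(e^W|\phi|^2)=e^W\bigl(|\phi|^2\Delta W+4|\phi'+\phi\,\partial W|^2\bigr)
\ge|\phi|^2\Delta W .
\]
Thus, if $\int|\phi|^2ds=1$, then $\int|\phi|^2\Delta W\,d\mu\le e$ and
$\int|\phi'|^2d\mu\le\frac14$.

Take any solution $v_0\in C^\infty(\bar\Di)$ of $\db v_0=b$. Let $\psi$ be a
polynomial without zeros on $\partial\Di$ such that $\psi(0)=0$ and
$\int|\psi|\,ds=1$. Factor $\psi=\phi_1\phi_2$ with $\phi_1,\phi_2$ holomorphic
near $\bar\Di$ and $\int|\phi_j|^2ds=1$. By Green's formula and the
Cauchy--Schwarz inequality,
\[
\Bigl|\int v_0\psi\,ds\Bigr|
=4\Bigl|\int\bigl(\phi_1\phi_2\,\partial b
+(\phi_1'\phi_2+\phi_1\phi_2')\,b\bigr)\,d\mu\Bigr|\le4(e+\sqrt e)<18 .
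\]
Such $\psi$ are dense in the unit sphere of $zH^1$, whose annihilator in
$L^\infty$ is $H^\infty$. By the Hahn--Banach theorem there is $a\in H^\infty$
such that $v:=v_0-a$ satisfies $|v|\le18$ a.e. on $\partial\Di$. Since
$|\Delta v|\le4\Delta W$, each function ${\rm Re}(\zeta v)+4W$, $|\zeta|=1$, is
bounded and subharmonic. Its radial limits are at most $22$ a.e., whence
$|v|\le22$ in $\Di$.
\end{proof}

Wolff's proof of Carleson's corona theorem \cite{C} for two functions now takes
a few lines.

\begin{Lm}\label{corona}
If $a_1,a_2\in H^\infty$ have norms at most $M$ and
$S:=|a_1|^2+|a_2|^2\ge\eta>0$, then $a_1c_1+a_2c_2=1$ for some
$c_1,c_2\in H^\infty$ of norm at most $C(M,\eta)$.
\end{Lm}

\begin{proof}
Apply Lemma \ref{wolff} to $b=\overline{(a_1a_2'-a_2a_1')}/S^2$ and
$W=C(M,\eta)S$, and put $c_1=\bar a_1/S+a_2v$, $c_2=\bar a_2/S-a_1v$.
\end{proof}

\noindent{\bf 2.3.} We also need the linear analogue of Theorem \ref{runge}.
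Qualitative results of this kind are due to Su\'arez and Brudnyi (see the
references in \cite[Sect.\,2.2]{Br}); the bound comes from the standard cut-off
argument.

\begin{Lm}\label{linear}
Let $g\in H^\infty(\Pi_1)$, $\|g\|\le M$, $0<\delta<1$ and $\varepsilon>0$. Then
there is $a\in H^\infty$ with $\|a\|\le C(M,c,n,\delta,\varepsilon)$ and
$|a-g|\le\varepsilon$ on $\Pi_\delta$.
\end{Lm}

\begin{proof}
In this proof $C,C_1$ depend only on $M,c,n,\delta$. Let $r=(1+\delta)/2$ and
fix $\chi\in C_c^\infty(\Di)$ with $0\le\chi\le1$ and $\chi(w)=1$ for
$|w|\le r$. Set
\[
\sigma:=\prod_j\chi\circ f_j,\qquad \rho^2:=\sum_j|f_j'|^2,\qquad
q:=\sigma|g'|.
\]
Products containing $\sigma$ are extended by zero outside $\Pi_1$. By
\eqref{chain}, $|\nabla\sigma|\le C\rho$ and $|\Delta\sigma|\le C\rho^2$, so
\[
\Delta(\sigma^2|g|^2)\ge4q^2-C(\rho q+\rho^2)\ge q^2-C_1\rho^2 .
\]
Hence $W:=\sigma^2|g|^2+(C_1+1)\sum_j|f_j|^2$ satisfies $0\le W\le C$ and
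$\Delta W\ge q^2+\rho^2$.

We have $\db(\sigma^2g)=\sum_jb_j$, where
\[
b_j:=2\sigma g\,\db(\chi\circ f_j)\prod_{i\ne j}\chi\circ f_i .
\]
Here $|b_j|\le C\rho$, $|\partial b_j|\le C(\rho^2+\rho q)$, and $b_j=0$
wherever $|f_j|\le r$. For $N\in\N$ the smooth functions $N^{-1}(r/f_j)^Nb_j$
therefore obey the same two bounds, with $C$ independent of $N$. Lemma
\ref{wolff}, used with $CW$, gives $v_j$ such that
$\db v_j=N^{-1}(r/f_j)^Nb_j$ and $|v_j|\le C$. The function
\[
a:=\sigma^2g-N\sum_j(f_j/r)^Nv_j
\]
is holomorphic in $\Di$. Moreover, $\|a\|\le M+CN(c/r)^N$, and
$|a-g|\le CN(\delta/r)^N$ on $\Pi_\delta$. It remains to choose $N$ with
$CN(\delta/r)^N\le\varepsilon$.
\end{proof}

\section{Proof of Proposition \ref{key}}

Throughout this section $C,C_1,C_2$ depend only on $M$. We use the notation
\[
\nabla^\perp\phi:=(-\phi_y,\phi_x),\qquad
\curl(V_1,V_2):=\partial_xV_2-\partial_yV_1 .
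\]
Then $\curl\nabla^\perp\phi=\Delta\phi$, $\dv\nabla^\perp\phi=0$ and
$\curl(\phi V)=\phi\curl V+V\cdot\nabla^\perp\phi$. Also,
$\nabla^\perp\log|F|=\nabla\arg F$ for a zero-free holomorphic function $F$.

\medskip
\noindent{\bf 3.1. Two vector fields.} Fix real functions
$\lambda,\alpha,\chi\in C^\infty(\Co)$, depending only on $M$, as follows:
\begin{itemize}
\item $\lambda$ is subharmonic and $\lambda(w)=\log|w|$ for $|w|\ge\frac1{2M}$
(convolve $\log|w|$ with a nonnegative radial bump function);
\item $\alpha(w)$ is the principal value of $\arg(1-w)$ for $|w|\le\frac12$;
\item $0\le\chi\le1$, with $\chi(w)=0$ for $|w|\le\frac14$ and $\chi(w)=1$ for
$|w|\ge\frac12$.
\end{itemize}
Put $f:=1-gu$ and
\[
X:=\nabla^\perp(\lambda\circ g),\qquad
Y:=\nabla(\alpha\circ f)-\nabla^\perp(\lambda\circ u).
\]
Since $\lambda$ is subharmonic,
\begin{equation}\label{signs}
\curl X=\Delta(\lambda\circ g)\ge0,\qquad
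\curl Y=-\Delta(\lambda\circ u)\le0 .
\end{equation}
Where $|f|<\frac12$, both $|g|$ and $|u|$ exceed $\frac1{2M}$, and so
$Y=\nabla\arg(gu)-\nabla\arg u$. Thus
\begin{equation}\label{agree}
X=Y=\nabla\arg g\quad\text{and}\quad\curl X=\curl Y=0
\qquad\text{on }\{|f|<1/2\}.
\end{equation}

Fix $t\in(0,1)$, and let $D_t:=\{|z|<t\}$ and
\[
k:=(\chi\circ f)^2+(1-t),\qquad \rho^2:=|g'|^2+|u'|^2 .
\]
Then $0<k\le2$, $k=1-t$ on $E$, and $k\ge1$ wherever $X\ne Y$. Since
$|f'|\le C\rho$, formulas \eqref{chain} give
\begin{equation}\label{data}
\begin{gathered}
|X|+|Y|\le C\rho,\qquad |X-Y|+|\nabla k|\le C\sqrt k\,\rho,\\
|\curl X|+|\curl Y|+|\dv X|+|\dv Y|+|\Delta k|\le C\rho^2 .
\end{gathered}
\end{equation}

\medskip
\noindent{\bf 3.2. The Dirichlet problem.} For a real function $p$ on
$\bar D_t$ consider the field
\[
Z:=(1-p)X+pY+k\nabla^\perp p .
\]
We have $\curl Z=Lp+\curl X$, where
\[
Lp:=\dv(k\nabla p)+(Y-X)\cdot\nabla^\perp p-(\curl X-\curl Y)\,p .
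\]
By \eqref{signs}, Theorem A applies to $L$ on $D_t$. Let $p$ solve
\begin{equation}\label{pde}
Lp=-\curl X\quad\text{in }D_t,\qquad p=0\quad\text{on }\partial D_t .
\end{equation}
Then $Lp\le0$ and $L(1-p)=\curl Y\le0$. The maximum principle, applied to $p$
and to $1-p$, yields
\begin{equation}\label{max}
0\le p\le1 .
\end{equation}
As $\curl Z=0$, there is a real smooth function $\theta$ on $D_t$ with
$\nabla\theta=Z$.

\medskip
\noindent{\bf 3.3. The estimates.} Put $q:=\sqrt k\,|\nabla p|$. Taking the
divergence of $Z$, we find
\[
\Delta\theta=(1-p)\dv X+p\dv Y+(Y-X)\cdot\nabla p+\nabla k\cdot\nabla^\perp p .
\]
Hence \eqref{data} and \eqref{max} imply
\begin{equation}\label{theta}
|\nabla\theta|^2+|\Delta\theta|\le C(\rho^2+q^2).
\end{equation}
The term $q^2$ is controlled by a Caccioppoli-type computation. By
\eqref{data}--\eqref{max}, we have $|\dv(k\nabla p)|\le C(\rho^2+\rho q)$.
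Therefore
\begin{align*}
\Delta(kp^2)&=2q^2+2p\dv(k\nabla p)+2p\,\nabla k\cdot\nabla p+p^2\Delta k\\
&\ge2q^2-C(\rho^2+\rho q)\ \ge\ q^2-C_1\rho^2 .
\end{align*}
So the function $W:=kp^2+(C_1+1)(|g|^2+|u|^2)$ satisfies $0\le W\le C$ and
$\Delta W\ge\rho^2+q^2$.

By \eqref{theta}, Lemma \ref{wolff} applies on $D_t$ to $b=\db\theta$ and $CW$.
It gives $v$ with $\db v=\db\theta$ and $|v|\le C_2$. Thus
$h_t:=e^{i(\theta-v)}$ is holomorphic in $D_t$, and
\begin{equation}\label{ht}
e^{-C_2}\le|h_t|\le e^{C_2},\qquad \arg h_t=\theta-{\rm Re}\,v .
\end{equation}
Note that $C_2$ does not depend on $t$.

\medskip
\noindent{\bf 3.4. Passage to the limit.} On $E\cap D_t$ we have $k=1-t$. By
\eqref{agree} and \eqref{pde}, $p$ is harmonic there, and
\[
\nabla\theta=\nabla\arg g+(1-t)\nabla^\perp p .
\]
Let $\gamma$ be a piecewise smooth path in $E$. For $t$ close to $1$, a fixed
neighbourhood of $\gamma$ lies in $E\cap D_t$. By \eqref{max} and the gradient
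estimate for bounded harmonic functions, $\int_\gamma|\nabla p|\,|dz|$ stays
bounded as $t\to1$. Together with \eqref{ht}, this gives
\[
\limsup_{t\to1}\Bigl|\int_\gamma d\arg(g/h_t)\Bigr|\le2C_2 .
\]
By Montel's theorem, $h_t\to h$ locally uniformly in $\Di$ along some sequence
$t\to1$. Then $\|h^{\pm1}\|\le e^{C_2}$, and
\begin{equation}\label{paths}
\Bigl|\int_\gamma d\arg(g/h)\Bigr|\le2C_2\qquad
\text{for every piecewise smooth path }\gamma\text{ in }E .
\end{equation}
Applying \eqref{paths} to a loop traversed many times, we see that the integral
over every loop in $E$ vanishes. So $g/h=e^\ell$ with $\ell$ holomorphic in $E$.
In each component of $E$ choose the branch for which $|{\rm Im}\,\ell|\le\pi$ at
one point. Then $|{\rm Im}\,\ell|\le2C_2+\pi$ on $E$ by \eqref{paths}. Finally,
$|{\rm Re}\,\ell|\le C_2+\log(2M)$, because $\frac1{2M}<|g|\le M$ on $E$. The
proposition is proved.\qed

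\section{Proofs of Theorems \ref{main} and \ref{runge}}

\begin{proof}[{\bf 4.1.} Proof of Theorem \ref{runge}]
We may assume that $M\ge1$. Let $\eta:=\min\{\varepsilon,1\}/(25M)$. All norms
in this proof are bounded in terms of $M,c,n,\delta,\varepsilon$.

Lemma \ref{linear} provides $G,U\in H^\infty$ with $|G-g|\le\eta$ and
$|U-g^{-1}|\le\eta$ on $\Pi_\delta$. Hence
\[
|1-GU|\le3M\eta<1/8\quad\text{on }\Pi_\delta .
\]
By Proposition \ref{key}, $G=h_0e^\ell$ on the set $\{|4(1-GU)|<1\}$, where
$h_0\in(H^\infty)^{-1}$ and $\ell$ is bounded and holomorphic. Apply Lemma
\ref{linear} to $\ell$, with the single defining function $4(1-GU)$ and with
$\frac12$ in place of $\delta$. We get $a\in H^\infty$ such that
$|a-\ell|\le\eta$ on $\{|1-GU|<1/8\}$, and in particular on $\Pi_\delta$.

Set $h:=h_0e^a$. Then $\|h^{\pm1}\|\le C(M,c,n,\delta,\varepsilon)$, and on
$\Pi_\delta$
\[
|h-g|\le|G|\,|e^{a-\ell}-1|+|G-g|\le2M\cdot2\eta+\eta\le\varepsilon .\qedhere
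\]
\end{proof}

\begin{proof}[{\bf 4.2.} Proof of Theorem \ref{main}]
Let $A:=H^\infty(\Di\times\N)$ and let $\varphi:A\to B$ be a morphism with dense
image. Since $B^{-1}$ is open, $\varphi(A)\cap B^{-1}$ is dense in $B^{-1}$. So
it suffices to approximate an invertible element $\varphi(g)$, $g\in A$, by
elements of $\varphi(A^{-1})$.

Choose $u\in A$ such that $f:=1-gu$ satisfies $\|\varphi(f)\|_B<\frac14$, and
let $M:=\max\{1,\|g\|,\|u\|\}$. On the set $\{|2f|<1\}$ we have
$|g^{\pm1}|\le2M$. Apply Theorem \ref{runge} on each copy of $\Di$, with $n=1$,
$f_1=2f$, $\delta=\frac12$ and $\varepsilon=\frac1{4M}$. The bounds are the same
on all copies, so we obtain $h\in A^{-1}$ with
\begin{equation}\label{near}
|1-hu|\le|f|+M|h-g|\le1/2\qquad\text{wherever }|f|<1/4 .
\end{equation}

Let $\xi$ be a character of $B$ and let $\omega:=\xi\circ\varphi$. Then
$|\omega(f)|<\frac14$. Suppose that $|1-\omega(hu)|>\frac12$. By \eqref{near},
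the functions
\[
a_1:=f-\omega(f),\qquad a_2:=hu-\omega(hu)
\]
then satisfy $\inf_{\Di\times\N}(|a_1|^2+|a_2|^2)>0$. Lemma \ref{corona},
applied on each copy of $\Di$, shows that $(a_1,a_2)\in U_2(A)$. This is
impossible, since $\omega(a_1)=\omega(a_2)=0$.

Thus the spectra of $\varphi(hu)$ and $\varphi(gu)$ both lie in the disk
$\{|w-1|\le\frac12\}$, and so both elements have logarithms in $B$.
Consequently,
\begin{equation}\label{exp}
\varphi(g)=\varphi(h)e^b\quad\text{for some }b\in B .
\end{equation}
If $b_j\in A$ and $\varphi(b_j)\to b$, then $he^{b_j}\in A^{-1}$ and
$\varphi(he^{b_j})\to\varphi(g)$.
\end{proof}

\begin{R}
The same proof on a single disk gives Su\'arez's theorem
${\rm dsr}(H^\infty)=1$. To recover Treil's theorem, let $(g,g_1)\in U_2(A)$
with $g_1\notin A^{-1}$, and take $B=A/\overline{g_1A}$. In \eqref{exp} we then
have $b=\varphi(a)$ for some $a\in A$, so the invertible element $he^a$ lies in
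the closure of $g+g_1A$. As $A^{-1}$ is open, $g+g_1A$ meets $A^{-1}$. Hence
${\rm sr}(H^\infty(\Di\times\N))=1$, which is Treil's theorem together with its
uniform estimates; cf. \cite[Thm.\,2]{To} and \cite[Sect.\,1.1]{Br}.
\end{R}

\end{document}
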